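\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Frobenius Reciprocity and Fourier Transforms]{Frobenius Reciprocity and the Computation of Fourier Transforms on Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Maslen, Rockmore and Wolff for the complexity of Fourier transforms on the Weyl groups $B_n$ and $D_n$, the general linear groups $GL_n(\F_q)$, and their homogeneous spaces. All of the bounds come from one recursion, which follows from Frobenius reciprocity and whose cost is given by Schur's lemma. The proof applies to every adapted set of representations, needs no path algebras or quiver counts, and lowers the constants for the Weyl groups.
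\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The discrete Fourier transform of a vector $(f_0,\dots,f_{N-1})$ is the list of sums $\sum_k f_ke^{2\pi ijk/N}$. When $N$ is a product of small primes, the algorithm of Cooley and Tukey \cite{CT} evaluates all of them in $O(N\log N)$ operations. Replacing the characters of the cyclic group by a complete set $R$ of inequivalent irreducible matrix representations of a finite group $G$ gives the Fourier transform on $G$. Write $T_G(R)$ for its arithmetic cost, and put
\[
C(G)=\min_R T_G(R).
\]

Direct evaluation gives $C(G)\le |G|^2$. Clausen \cite{Clausen} and Diaconis and Rockmore \cite{DR} did better by working along a chain of subgroups. Maslen and Rockmore \cite{MR} developed this into the method of separation of variables, and Maslen \cite{Maslen} refined it to prove $C(S_n)\le\frac34n(n-1)\,n!$. Maslen, Rockmore and Wolff \cite{MRW} then built a calculus of quivers and configuration spaces that carries the refinement to other groups. Their main results are the rightmost bounds in the following four theorems, which we prove here.

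\begin{theorem}\label{B}
$C(B_n)\le \frac{n(3n+1)}{4}|B_n|\le n(2n-1)|B_n|$.
\end{theorem}

\begin{theorem}\label{D}
$C(D_n)\le \frac{7n(n-1)}{2}|D_n|\le\frac{n(13n-11)}{2}|D_n|$.
\end{theorem}

\begin{theorem}\label{GL}
$C(GL_n(\F_q))\le\frac{4^nq^{n+1}-q}{4q-1}|GL_n(\F_q)|$.
\end{theorem}

\begin{theorem}\label{Hom}
$C(B_n/B_{n-k})\le\frac{k(6n-3k+1)}{4}\frac{|B_n|}{|B_{n-k}|}\le k(4n-2k-1)\frac{|B_n|}{|B_{n-k}|}$.
\end{theorem}

As in \cite{MRW}, each bound holds for every $R$ adapted to the natural chain of subgroups, and Theorem \ref{Hom} has analogues for $D_n$ and $GL_n(\F_q)$ (Theorem \ref{Hom2}). The later bound $O(|G|^{\omega/2+\epsilon})$ of Umans \cite{Umans}, where $\omega$ is the exponent of matrix multiplication, holds for all finite groups but does not imply these theorems.

The proof rests on one observation. If $a\in G_n$ commutes with $G_{n-2}$, then summing over the cosets $yaG_{n-1}$, for $y\in G_{n-1}$, is the same problem one level down, followed by a single map of $G_{n-1}$-modules. We never need the entries of that map, because Schur's lemma bounds the number that are nonzero. This takes the place of the general quiver-counting machinery of \cite{MRW}, which we neither use nor reprove. Beyond textbook representation theory we quote only the branching rule for $B_n$ and two numerical facts about the representations of $GL_n(\F_q)$. These are quoted in \cite{MRW} as well.

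The recursion has close antecedents. In coordinates, and for $S_n$, it is Maslen's regrouping \cite{Maslen}, and the estimates by removable boxes in Section \ref{weyl} follow \cite{Maslen,MRW}. Kawano and Sekigawa \cite{KS} used such a recursion in a quantum circuit for $S_n$, and Bruinsma, Grinko and Ozols \cite{BGO} derived it from Mackey theory. Bruinsma, Posta, Stokvis, Grinko and Ozols \cite{toolbox} gave a general unitary version and applied it to $GL_2(\F_q)$; see also the double coset algorithms of \cite{MRdc}. Lemma \ref{recursion} is a classical form of the same idea. Rockmore's algorithm for wreath products \cite{wreath} gives a different approach to $B_n$, with transforms on symmetric groups as subroutines. Our contribution is the deduction of all the above theorems from the one lemma. For $GL_n(\F_q)$ this uses a three-factor coset decomposition that is valid in every characteristic.

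Section \ref{background} fixes notation and Section \ref{approach} proves the recursion. Section \ref{applications} applies it to each family, and Section \ref{further} indicates where there is room for improvement.

\section{Background}\label{background}

\subsection{Fourier transforms and operation counts}
All representations are complex; see \cite{Serre} for the basic theory. A matrix representation $\lambda$ of degree $d_\lambda$ acts on $V_\lambda=\C^{d_\lambda}$.

\begin{definition}
Let $K\le G$. The \textbf{Fourier transform} of $f\colon G/K\to\C$ on $R$ consists of the matrices
\[
\hat f(\lambda)=\frac1{|K|}\sum_{g\in G}f(gK)\lambda(g),\qquad\lambda\in R.
\]
Its \textbf{complexity} $T_{G/K}(R)$ is the larger of the number of additions and the number of multiplications needed to compute it by a straight-line program with precomputed constants. We put $C(G/K)=\min_RT_{G/K}(R)$. The case $K=1$ gives $T_G(R)$ and $C(G)$.
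\end{definition}

We count \textbf{steps}. A step forms $z+cw$, where $c$ is a constant and each of $z,w$ is an input, an earlier result, or $0$. A bound on the number of steps therefore bounds both additions and multiplications. If $M$ is a fixed matrix with $s$ nonzero entries and $z,w$ are vectors, then $z+Mw$ takes at most $s$ steps.

\subsection{Adapted bases and induction}
Fix a chain of finite groups $1=G_0\le G_1\le G_2\le\cdots$ and put $N_n=[G_n:G_{n-1}]$. Let $R_n$ be a complete set of inequivalent irreducible matrix representations of $G_n$. Call a matrix representation of $G_n$ \textbf{standard} if it is block diagonal with blocks in $R_n$. We assume that the sets $R_n$ are \textbf{adapted}, meaning that the restriction $\Res V$ of a standard $G_n$-module $V$ to $G_{n-1}$ is standard. Adapted sets exist by complete reducibility.

\begin{lemma}[Schur]\label{schur}
Let $V$ and $W$ be standard $G_n$-modules containing each $\kappa\in R_n$ with multiplicities $p_\kappa$ and $p'_\kappa$. The matrix of a $G_n$-map $V\to W$ has at most $\sum_\kappa p_\kappa p'_\kappa d_\kappa$ nonzero entries.
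\end{lemma}

\begin{proof}
The block joining two copies of the same $\kappa$ is a scalar matrix, and every other block is zero.
\end{proof}

For $\mu\in R_{n-1}$ and $\lambda\in R_n$, an \textbf{arrow} $\alpha\colon\mu\to\lambda$ is a diagonal block of $\Res V_\lambda$ equal to $\mu$. Let $E_\alpha\colon V_\mu\to V_\lambda$ be the inclusion of the coordinates of that block. Letting $\alpha$ run over all arrows that leave $\mu$, define
\[
\Ind V_\mu=\bigoplus_{\alpha\colon\mu\to\lambda}V_\lambda,
\qquad
\iota\colon V_\mu\to\Ind V_\mu,\quad \iota v=(E_\alpha v)_\alpha .
\]
Extend $\Ind$ and $\iota$ to all standard $G_{n-1}$-modules by taking direct sums. The map $\iota$ commutes with $G_{n-1}$. It only copies coordinates, so applying it takes no steps.

\begin{lemma}[Frobenius]\label{frobenius}
Let $V$ be a standard $G_{n-1}$-module. Then $\Ind V$ is isomorphic to the usual induced module, so $\dim\Ind V=N_n\dim V$. Every $G_{n-1}$-map $\phi$ from $V$ to a standard $G_n$-module $W$ equals $\Theta\iota$ for some $G_n$-map $\Theta\colon\Ind V\to W$.
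\end{lemma}

\begin{proof}
We may take $V=V_\mu$ and $W=V_\lambda$. The first assertion is Frobenius reciprocity. By Schur's lemma $\phi=\sum_{\alpha\colon\mu\to\lambda}c_\alpha E_\alpha$ with scalars $c_\alpha$. Set $\Theta\bigl((w_\alpha)_\alpha\bigr)=\sum_{\alpha\colon\mu\to\lambda}c_\alpha w_\alpha$.
\end{proof}

\section{The Recursive Approach}\label{approach}

For each $n\ge1$ choose a set $Y_n$ of representatives for the cosets $G_n/G_{n-1}$.

\begin{definition}
An \textbf{induction sum} at level $n$ takes vectors $v_y\in V_\mu$, one for each $y\in Y_n$, where $\mu\in R_{n-1}$, and returns
\[
\sum_{y\in Y_n}y\,\iota v_y\in\Ind V_\mu .
\]
Let $\ell_n$ be the least number such that, for every $\mu$, this can be done in at most $\ell_nd_\mu$ steps.
\end{definition}

If $G_{n-1}=1$, an induction sum is multiplication by an $N_n\times N_n$ matrix, so $\ell_n\le N_n^2$. The next lemma is the usual reduction to a subgroup \cite{Clausen,DR,Maslen}, carried out one column at a time.

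\begin{lemma}\label{columns}
For $0\le m\le n$,
\[
T_{G_n/G_m}(R_n)\le[G_n:G_m]\sum_{j=m+1}^n\frac{\ell_j}{N_j}.
\]
\end{lemma}

\begin{proof}
Put $K=G_m$. We bound the number of steps by induction on $n$. For $n=m$ there is nothing to compute. For $n>m$, first transform the $N_n$ functions $f_y(hK)=f(yhK)$ on $G_{n-1}/K$. This accounts for the terms with $j<n$. For each arrow $\alpha\colon\mu\to\lambda$ we have
\[
\hat f(\lambda)E_\alpha=\sum_{y\in Y_n}\lambda(y)E_\alpha\hat f_y(\mu),
\]
and every column of $\hat f(\lambda)$ is a column of one of these matrices. So one induction sum, with $v_y$ the $i$th column of $\hat f_y(\mu)$, gives the $i$th column of $\hat f(\lambda)E_\alpha$ for all arrows $\alpha$ leaving $\mu$.

The matrix $\hat f_y(\mu)$ is unchanged by right multiplication by $|K|^{-1}\sum_{k\in K}\mu(k)$. By adaptedness this average is a diagonal projection of rank $\dim V_\mu^K$, so only that many of the columns can be nonzero. By Frobenius reciprocity the induction sums take at most
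\[
\ell_n\sum_{\mu\in R_{n-1}}d_\mu\dim V_\mu^K=\ell_n[G_{n-1}:K]=[G_n:K]\frac{\ell_n}{N_n}
\]
steps in all.
\end{proof}

It remains to bound $\ell_n$. Let $n\ge2$ and fix $\mu\in R_{n-1}$. From now on $p_\kappa$ and $p'_\kappa$ denote the multiplicities of $\kappa\in R_{n-1}$ in $\Ind\Res V_\mu$ and in $\Res\Ind V_\mu$, respectively. Counting dimensions gives
\begin{equation}\label{dims}
\sum_\kappa p_\kappa d_\kappa=N_{n-1}d_\mu,\qquad\sum_\kappa p'_\kappa d_\kappa=N_nd_\mu .
\end{equation}
Put
\[
\sigma_\mu=\frac1{d_\mu}\sum_\kappa p_\kappa p'_\kappa d_\kappa .
\]

\begin{lemma}\label{recursion}
Suppose $a\in G_n$ commutes with every element of $G_{n-2}$. Given vectors $v_y\in V_\mu$, we can add
\[
\sum_{y\in Y_{n-1}}ya\,\iota v_y
\]
to a given vector of $\Ind V_\mu$ in at most $(\ell_{n-1}+\sigma_\mu)d_\mu$ steps. A single term $a\,\iota v$ can be added in at most $\sigma_\mu d_\mu$ steps.
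\end{lemma}

\begin{proof}
Write $\iota'\colon\Res V_\mu\to\Ind\Res V_\mu$ for the map $\iota$ one level down. The map $v\mapsto a\,\iota v$ commutes with $G_{n-2}$. By Lemma \ref{frobenius} it equals $\Theta\iota'$ for a $G_{n-1}$-map
\[
\Theta\colon\Ind\Res V_\mu\longrightarrow\Res\Ind V_\mu .
\]
By Lemma \ref{schur}, $\Theta$ has at most $\sigma_\mu d_\mu$ nonzero entries, which proves the second claim. Since $\Theta$ commutes with $Y_{n-1}$,
\[
\sum_{y\in Y_{n-1}}ya\,\iota v_y=\Theta\sum_{y\in Y_{n-1}}y\,\iota'v_y .
\]
The sum on the right consists of one induction sum at level $n-1$ for each block of $\Res V_\mu$. The sizes of these blocks add up to $d_\mu$, so it takes at most $\ell_{n-1}d_\mu$ steps.
\end{proof}

\section{Complexity Bounds for Finite Groups}\label{applications}

Throughout this section the $R_n$ are arbitrary adapted sets for the chain under discussion, and $e_1,\dots,e_n$ are the coordinate vectors. In each chain, $G_{n-1}$ is embedded in $G_n$ by $g\mapsto\operatorname{diag}(g,1)$.

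\subsection{The Weyl groups $B_n$ and $D_n$}\label{weyl}
The group $B_n$ consists of the $n\times n$ signed permutation matrices. It is transitive on the vectors $\pm e_i$, and $B_{n-1}$ is the stabilizer of $e_n$, so $N_n=2n$. Let $s_n$ exchange $e_{n-1}$ and $e_n$, and let $t_n$ change the sign of $e_n$.

We use the following branching rule (see \cite{Ram}). The irreducible representations of $B_n$ are indexed by ordered pairs of Young diagrams with $n$ boxes in total. Each restricts to the sum, without repetition, of the pairs obtained from it by removing one box.

Let $\mu\in R_{n-1}$ have $r$ removable boxes, and hence $r+2$ addable ones. If $\kappa\ne\mu$, then the only possible common neighbours of $\mu$ and $\kappa$ are $\mu\cap\kappa$ below and $\mu\cup\kappa$ above. Thus
\begin{equation}\label{mult}
p_\mu=r,\qquad p'_\mu=r+2,\qquad p_\kappa,\,p'_\kappa\le1\quad(\kappa\ne\mu).
\end{equation}
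Write $r=r_1+r_2$ according to the two diagrams. A diagram with $r_i$ removable boxes has $r_i$ distinct row lengths, and so at least $r_i(r_i+1)/2$ boxes. Therefore
\begin{equation}\label{corners}
r(r+2)\le2r_1(r_1+1)+2r_2(r_2+1)\le4(n-1).
\end{equation}

\begin{theorem}[cf.\ Theorem \ref{B}]\label{B2}
For $G_n=B_n$ the sets $Y_n$ can be chosen so that $\ell_n/N_n\le(3n-1)/2$. Hence $T_{B_n}(R_n)\le\frac{n(3n+1)}4|B_n|$.
\end{theorem}

\begin{proof}
Take $Y_1=\{1,t_1\}$. The induction sum at level $1$ is one sum and one difference, so $\ell_1\le2$. For $n\ge2$ take
\[
Y_n=\{1,t_n\}\cup Y_{n-1}s_n ,
\]
whose elements send $e_n$ to the $2n$ vectors $\pm e_i$.

To compute an induction sum, start from the term with $y=1$, which is free. Since $t_n\iota$ is a $B_{n-1}$-map, Lemma \ref{schur} lets us add the term with $y=t_n$ in $(r+2)d_\mu$ steps. Add all the other terms by Lemma \ref{recursion} with $a=s_n$. By \eqref{dims} and \eqref{mult} we have $\sigma_\mu\le2(n-1)+r(r+1)$, so \eqref{corners} gives
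\[
\sigma_\mu+r+2\le2n+r(r+2)\le6n-4 .
\]
Thus $\ell_n\le\ell_{n-1}+6n-4$, and so $\ell_n\le n(3n-1)$. Now apply Lemma \ref{columns} with $m=0$.
\end{proof}

The group $D_n$ consists of the matrices in $B_n$ with an even number of entries $-1$. Here $D_0=D_1=1$. For $n\ge2$ it is transitive on the vectors $\pm e_i$, and $N_n=2n$.

\begin{theorem}[cf.\ Theorem \ref{D}]\label{D2}
For $G_n=D_n$ the sets $Y_n$ can be chosen so that $\ell_n/N_n\le7(n-1)$. Hence $T_{D_n}(R_n)\le\frac{7n(n-1)}2|D_n|$.
\end{theorem}

\begin{proof}
Since $D_1=1$, we have $\ell_1=0$ and $\ell_2\le16$. For $n\ge3$ take
\[
Y_n=\{1,t_{n-1}t_n\}\cup Y_{n-1}s_n .
\]
Both $s_n$ and $t_{n-1}t_n$ commute with $D_{n-2}$, so the two parts of Lemma \ref{recursion} give $\ell_n\le\ell_{n-1}+2\max_\mu\sigma_\mu$.

We bound $\sigma_\mu$ by comparison with type $B$. Choose an irreducible representation $\tilde\mu$ of $B_{n-1}$ whose restriction contains $\mu$, and let $r$ be its number of removable boxes. For $j\ge2$ we have $B_j=D_jB_{j-1}$ and $D_j\cap B_{j-1}=D_{j-1}$. By Mackey's formula, restriction from type $B$ to type $D$ therefore commutes with induction from level $j-1$ to level $j$. So $\Ind\Res V_\mu$ and $\Res\Ind V_\mu$ embed in the corresponding modules for $\tilde\mu$, whose multiplicities are given by \eqref{mult}.

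Because $[B_{n-1}:D_{n-1}]=2$, an irreducible representation of $B_{n-1}$ either stays irreducible on $D_{n-1}$ or splits into two inequivalent ones of equal degree. Moreover each $\kappa\in R_{n-1}$ occurs in at most two of these restrictions. Hence $p'_\kappa\le2$ unless $\kappa$ occurs in $\tilde\mu$. At most two $\kappa$ occur in $\tilde\mu$, and they satisfy $d_\kappa=d_\mu$, $p_\kappa\le r+1$ and $p'_\kappa\le r+3$. By \eqref{dims} and \eqref{corners},
\[
\sigma_\mu\le2N_{n-1}+2(r+1)^2\le12(n-1)+2\le14(n-1).
\]
Thus $\ell_n\le\ell_{n-1}+28(n-1)$, and so $\ell_n\le14n(n-1)$. Now apply Lemma \ref{columns} with $m=0$.
\end{proof}

\subsection{The general linear group}
Let $G_n=GL_n(\F_q)$. We quote two facts from \cite[Lemma 5.9]{MR}, the first of which comes from Thoma's branching rule \cite{Thoma}:
\begin{itemize}
\item[(i)] every multiplicity in the restriction of an irreducible representation of $G_n$ to $G_{n-1}$ is at most $2^{n-1}$;
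\item[(ii)] $G_n$ has at most $q^n$ conjugacy classes, that is, $|R_n|\le q^n$.
\end{itemize}

For $n\ge2$ let $L\le G_n$ be the copy of $GL_2(\F_q)$ acting on the last two coordinates. It commutes with $G_{n-2}$. Let $A\subseteq L$ consist of the $q$ matrices
\[
a_c=\begin{pmatrix}-c&1\\1&0\end{pmatrix},\qquad c\in\F_q .
\]
Let $X\subseteq L$ be a set of $q+1$ elements, one of them the identity, that carry the line $\langle e_{n-1}\rangle$ to the $q+1$ lines of the plane $\langle e_{n-1},e_n\rangle$.

\begin{lemma}\label{cosets}
For $n\ge1$ we have $N_n=q^{n-1}(q^n-1)$. For $n\ge2$ we have $G_n=X\,Y_{n-1}\,A\,G_{n-1}$.
\end{lemma}

\begin{proof}
Consider the pairs $(u,\xi)$ of a column vector and a row vector with $\xi u=1$. There are $q^{n-1}(q^n-1)$ of them, and $G_n$ acts by $g(u,\xi)=(gu,\xi g^{-1})$. The stabilizer of $(e_n,e_n^T)$ is $G_{n-1}$. The action is transitive, since a matrix whose columns are a basis of $\ker\xi$ followed by $u$ takes $(e_n,e_n^T)$ to $(u,\xi)$. This gives $N_n$.

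Given any pair, choose $x\in X$ so that $x^{-1}$ moves it to a pair $(u,\xi)$ with $u_n=0$, and put $c=\xi_n$. The first $n-1$ coordinates of $u$ and $\xi$ then form a pair of the same kind in dimension $n-1$. So for some $y\in Y_{n-1}$,
\[
(u,\xi)=y\,(e_{n-1},\,e_{n-1}^T+ce_n^T)=ya_c\,(e_n,e_n^T).
\]
The given pair is therefore $xya_c\,(e_n,e_n^T)$.
\end{proof}

\begin{theorem}[cf.\ Theorem \ref{GL}]\label{GL2}
For $G_n=GL_n(\F_q)$ the sets $Y_n$ can be chosen so that $\ell_n/N_n\le4^{n-1}q^n$. Hence $T_{G_n}(R_n)\le\frac{4^nq^{n+1}-q}{4q-1}|G_n|$.
\end{theorem}

\begin{proof}
Put $\beta_n=4^{n-1}q^n$. We have $\ell_1/N_1\le q-1\le\beta_1$. Let $n\ge2$, and let $M_n$ be the largest multiplicity in the restriction of an irreducible representation of $G_n$ to $G_{n-2}$. Summing over $R_{n-2}$, facts (i) and (ii) give $p_\kappa\le q^{n-2}(2^{n-2})^2$. Summing over $R_{n-1}$, they give $M_n\le q^{n-1}2^{n-1}2^{n-2}$. Together with \eqref{dims}, this yields
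\begin{equation}\label{glbounds}
\sigma_\mu\le(4q)^{n-2}N_n,\qquad qM_n\le\beta_n/2 .
\end{equation}

By Lemma \ref{cosets} we may choose $Y_n\subseteq XY_{n-1}A$. Fix one factorization $xya$ of each element of $Y_n$, and give every unused triple $(x,y,a)$ the input $0$. The induction sum becomes
\[
\sum_{x\in X}xw_x,\qquad\text{where}\quad w_x=\sum_{a\in A}\ \sum_{y\in Y_{n-1}}ya\,\iota v_{x,y,a}.
\]
The vectors $w_x$ take $q(q+1)$ applications of Lemma \ref{recursion}. Each of the $q$ elements $x\ne1$ acts on a summand $V_\lambda$ of $\Ind V_\mu$ as a $G_{n-2}$-map, which has at most $M_nd_\lambda$ nonzero entries by Lemma \ref{schur}. So, starting from $w_1$, each term $xw_x$ is added in at most $M_nN_nd_\mu$ steps. Hence
\[
\ell_n\le q(q+1)\bigl(\ell_{n-1}+(4q)^{n-2}N_n\bigr)+qM_nN_n .
\]
Now $N_{n-1}\le N_n/q^2$, and $\ell_{n-1}\le N_{n-1}\beta_n/(4q)$ by induction. Therefore
\begin{equation}\label{ratio}
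\frac{\ell_n}{N_n\beta_n}\le\frac{q+1}{4q^2}+\frac{q+1}{4q}+\frac{qM_n}{\beta_n}
=\Bigl(\frac{q+1}{2q}\Bigr)^2+\frac{qM_n}{\beta_n}.
\end{equation}
For $q\ge3$ this is at most $\frac49+\frac12<1$ by \eqref{glbounds}.

For $q=2$ we bound $M_n$ by dimensions instead. If $\nu\in R_{n-2}$ occurs $M_n$ times in $\lambda\in R_n$, then $M_nd_\nu\le d_\lambda$, and $M_nd_\lambda\le N_nN_{n-1}d_\nu$ by Frobenius reciprocity. So $M_n^2\le N_nN_{n-1}<2^{4n-4}$, which gives $M_n\le4^{n-1}-1$. Then $2M_n/\beta_n$ is at most $\frac38$ for $n=2$ and at most $\frac14$ for $n\ge3$. So \eqref{ratio} is at most $\frac9{16}+\frac38<1$.

This completes the induction. Finally $\sum_{j=1}^n\beta_j=(4^nq^{n+1}-q)/(4q-1)$, and Lemma \ref{columns} applies with $m=0$.
\end{proof}

\begin{remark}
Vectors and covectors are also used to describe these cosets in \cite{MRW}. The factorizations there depend on the characteristic and begin with an arbitrary permutation matrix. The $q+1$ translations in Lemma \ref{cosets} remove both features. Covering a group by translates of a set on which the transform is easy is an idea that appears in the work of Hsu and Umans \cite{HU}.
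\end{remark}

\subsection{The symmetric group and similar chains}
Nothing else in the paper depends on this subsection. For $G_n=S_n$ take $Y_n=\{1\}\cup Y_{n-1}s_n$. If the diagram $\mu$ has $r$ removable boxes, Young's branching rule gives $p_\mu=r$, $p'_\mu=r+1$, and $p'_\kappa\le1$ for $\kappa\ne\mu$. So $\sigma_\mu\le n-1+r^2\le3(n-1)$ and $\ell_n\le\frac32n(n-1)$. Lemma \ref{columns} then returns Maslen's bound $\frac34n(n-1)\,n!$.

More generally, suppose that $G_1=1$ and that $G_n=A_2\cdots A_nG_{n-1}$ for $n\ge2$, where $A_i\subseteq G_i$ commutes elementwise with $G_{i-2}$. Then $G_n=G_{n-1}A_nG_{n-1}=Y_{n-1}A_nG_{n-1}$, so we may take $Y_n\subseteq Y_{n-1}A_n$. Let $m_i$ be the largest multiplicity in the restriction of an irreducible representation of $G_i$ to $G_{i-1}$. As in \eqref{glbounds}, $\sigma_\mu\le m_{n-1}^2|R_{n-2}|N_n$. Applying Lemma \ref{recursion} once for each $a\in A_n$ gives
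\[
\ell_n\le|A_n|\bigl(\ell_{n-1}+m_{n-1}^2|R_{n-2}|N_n\bigr)\le\sum_{i=2}^nm_{i-1}^2|R_{i-2}|N_i\prod_{j=i}^n|A_j| .
\]
With Lemma \ref{columns} this is the estimate of \cite[Section 4.3]{MRW} for such chains.

\subsection{Homogeneous spaces}
The bounds on $\ell_n$ already cover this case. The rightmost bound in each line below is the one in \cite{MRW}.

\begin{theorem}[cf.\ Theorem \ref{Hom}]\label{Hom2}
Let $0\le k\le n$, and put $\tau=T_{G_n/G_{n-k}}(R_n)/[G_n:G_{n-k}]$. Then
\begin{align*}
\tau&\le\frac{k(6n-3k+1)}4\le k(4n-2k-1)&&\text{for }G_n=B_n,\\
\tau&\le\frac{7k(2n-k-1)}2\le\frac{k(26n-13k-11)}2&&\text{for }G_n=D_n,\\
\tau&\le\frac{4^nq^{n+1}-4^{n-k}q^{n-k+1}}{4q-1}&&\text{for }G_n=GL_n(\F_q).
\end{align*}
\end{theorem}

\begin{proof}
By Theorems \ref{B2}, \ref{D2} and \ref{GL2}, for $j\ge1$ the ratio $\ell_j/N_j$ is at most
\[
\frac{3j-1}2\le4j-3,\qquad7(j-1)\le13j-12,\qquad4^{j-1}q^j
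\]
in the three cases. Sum over $n-k<j\le n$ and apply Lemma \ref{columns} with $m=n-k$.
\end{proof}

The first line contains Theorem \ref{Hom}, and the case $k=n$ gives all the inequalities of Theorems \ref{B}, \ref{D} and \ref{GL}.

\section{Further Directions}\label{further}
We have treated $\Theta$, and the translations $x\in X$, as dense matrices on each multiplicity space. For $GL_n(\F_q)$ this is the source of the factor $(4q)^n$. Any faster way to apply these particular maps would pass through the recursion and improve Theorem \ref{GL}. The quantum circuit of \cite{toolbox} for $GL_2(\F_q)$, which works along a different chain, avoids treating a comparable block as dense. It would be interesting to know whether similar structure is available for all $n$.

\end{document}
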